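# Explicit trace spaces for the maximal Laplacian on Lipschitz domains, and Uhlmann's question

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behrndt, Gesztesy and Mitrea extended the Dirichlet and Neumann traces on a bounded Lipschitz domain to the maximal domain of the Laplacian. The targets are the duals of two abstractly defined spaces $\mathscr G_N$ and $\mathscr G_D$. We identify both spaces by explicit conditions on the boundary, for every bounded Lipschitz domain. We also determine exactly when the classical space $H^{-1/2}$ can be used instead. Uhlmann's inequality holds if and only if the Dirichlet problem is $H^2$-regular. The Lions–Magenes trace exists if and only if the unit normal is a multiplier of $H^{1/2}$. Finally, we describe $\mathscr G_N$ without singular integrals on all planar Lipschitz domains, and in any dimension when the local Lipschitz constants are less than 1.

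## 1. Known and new results

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected Lipschitz domain, with boundary $\Gamma$, surface measure $\sigma$ and outward normal $\nu$. Functions are real valued, and $\|\cdot\|$ is the $L^2$ norm on the solid region under consideration. Equip
$$\mathcal D_{\max}=\{u\in L^2(\Omega):\Delta u\in L^2(\Omega)\},\qquad \mathcal H=H^{3/2}(\Omega)\cap\mathcal D_{\max},\qquad \mathcal D=H^1_0(\Omega)\cap\mathcal D_{\max}$$
with their graph norms. Give the spaces
$$\mathscr G_N=\{\partial_\nu u:u\in\mathcal H,\ u|_\Gamma=0\},\qquad \mathscr G_D=\{u|_\Gamma:u\in\mathcal H,\ \partial_\nu u=0\}$$
the quotient norms.

### Previous results

The main theorem of Behrndt–Gesztesy–Mitrea [BGM, Theorem 1.2] builds on [LM, GM, BM]. It extends the traces to continuous surjections
$$\widetilde\gamma_D:\mathcal D_{\max}\to\mathscr G_N^*,\qquad \widetilde\gamma_N:\mathcal D_{\max}\to\mathscr G_D^*.$$
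It also solves the boundary value problems for $-\Delta+V-z$, with $V$ real and bounded, for data in these duals. The spaces do not depend on $V$.

They are known explicitly on the quasi-convex domains of [GM], where $H^2$ regularity holds. There $\mathscr G_N=\{g:\nu g\in H^{1/2}\}$ and $\mathscr G_D=\{f\in H^1:\nabla_{\tan}f\in H^{1/2}\}$. On general Lipschitz domains, [BGM, (8.4)] gives only inclusions, such as
$$\{g\in L^2(\Gamma):\nu g\in H^{1/2}(\Gamma)^n\}\subset\mathscr G_N.\tag{1}$$
The left side is $\{0\}$ on Costabel's $C^1$ domain [Co]; see also [LYYYZ].

Two classical statements can fail on rough domains.

* **(U)** $\|u\|\le C\|u|_\Gamma\|_{H^{-1/2}(\Gamma)}$ for all harmonic $u\in H^1(\Omega)$.
* **(LM)** The map $u\mapsto u|_\Gamma$ extends from $C^\infty(\overline\Omega)$ to a bounded map $\mathcal D_{\max}\to H^{-1/2}(\Gamma)$.

Uhlmann asked whether (U) holds on Lipschitz domains. The answer in [BGM] replaces $H^{-1/2}$ by $\mathscr G_N^*$, and gives (U) and (LM) on $C^{1,r}$ domains with $r>1/2$. Convexity, or a small multiplier norm of the boundary charts, suffices for $H^2$ regularity [Gr, MS]. I know of no earlier explicit description of the two spaces on general Lipschitz domains, and no characterization of (U) or (LM).

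### New results

Let $E$ be the standard fundamental solution, $\Delta E=\delta$. Write $\partial_{\tau_{ij}}=\nu_i\partial_j-\nu_j\partial_i$, and for $g\in L^2(\Gamma)$ put
$$T_jg(\xi)=\tfrac12\nu_j(\xi)g(\xi)+\mathrm{p.v.}\!\int_\Gamma\partial_jE(\xi-y)g(y)\,d\sigma(y).$$
For $f\in H^1(\Gamma)$ put
$$\mathcal T(f,g)=\Big(T_jg+\sum_iT_i\partial_{\tau_{ij}}f\Big)_{j=1}^n.$$

**Theorem A.** *Let $\Omega$ be any bounded Lipschitz domain. A pair $(f,g)\in H^1(\Gamma)\times L^2(\Gamma)$ equals $(u|_\Gamma,\partial_\nu u)$ for some $u\in\mathcal H$ if and only if $\mathcal T(f,g)\in H^{1/2}(\Gamma)^n$. The infimum of $\|u\|_{\mathcal H}$ over such $u$ is comparable to*
$$\|f\|_{H^1}+\|g\|_{L^2}+\|\mathcal T(f,g)\|_{H^{1/2}}.$$
*In particular, with equivalent norms,*
$$\mathscr G_N=\{g\in L^2:\mathcal T(0,g)\in H^{1/2}\},\qquad \mathscr G_D=\{f\in H^1:\mathcal T(f,0)\in H^{1/2}\}.$$
*The harmonic extension $Pf$ of $f\in L^2(\Gamma)$ satisfies*
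$$\|Pf\|\approx\inf\Big\{\|f_0\|_{L^2}+\|\mu\|_{H^{-1/2}}:\ f=f_0+\sum_jT_j^*\mu_j,\quad f_0,\mu_j\in L^2(\Gamma)\Big\}.\tag{2}$$

Let $\phi>0$ be the Green function with a fixed pole, and let $k=-\partial_\nu\phi$ be the Poisson kernel.

**Theorem B.** *On every bounded Lipschitz domain:*

1. *(U) $\iff\mathscr G_N\subset H^{1/2}(\Gamma)\iff\mathcal D\subset H^2(\Omega)$.*
2. *(LM) $\iff H^{1/2}(\Gamma)\subset\mathscr G_N\iff$ multiplication by each $\nu_j$ is bounded on $H^{1/2}(\Gamma)$.*
3. *$k\in H^{1/2}(\Gamma)$ if and only if $\phi$ is in $H^2$ near $\Gamma$.*

*Both (U) and (LM) fail on some $C^{1,1/2}$ domain, so the threshold $r>1/2$ is sharp.*

For $\xi\in\Gamma$ let $\Gamma(\xi,r)=\Gamma\cap B(\xi,r)$, and set
$$O_g(\xi,r)=r^{1-n}\min_{c\in\mathbb R}\int_{\Gamma(\xi,r)}|g-ck|\,d\sigma,\qquad [g]_k^2=\int_0^1\!\!\int_\Gamma O_g(\xi,r)^2\,d\sigma(\xi)\frac{dr}{r^2}.$$
With $k$ replaced by $1$, this is the mean oscillation seminorm of $H^{1/2}$, as in [Do].

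**Theorem C.** *On every bounded Lipschitz domain, $\{g\in L^2(\Gamma):[g]_k<\infty\}\subset\mathscr G_N$. Equality holds, with $\|g\|_{\mathscr G_N}\approx\|g\|_{L^2}+[g]_k$, in each of the following cases:*

* *$n=2$;*
* *$\Gamma$ is locally a graph with Lipschitz constant less than $1$. This includes all $C^1$ domains.*

*For $n=2$, also $\mathscr G_D=\{f\in H^1(\Gamma):[\partial_{\tau_{12}}f]_k<\infty\}$.*

Theorems A and B have no restriction on the dimension or the Lipschitz constant. I do not know whether equality in Theorem C holds for large Lipschitz constants when $n\ge3$.

## 2. Tools

In a *chart* we write points as $(x,z)\in\mathbb R^{n-1}\times\mathbb R$. Near $0\in\Gamma$ the domain is $\{z>\varphi(x)\}$, where $\varphi$ has Lipschitz constant $L$. Put $d=z-\varphi(x)$ and $D_r=\{|x|<r,\ 0<d<r\}$. A prime denotes the first $n-1$ components of a vector. We use four known facts.

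**(F1)** [BGM, Lemma 2.13, Theorem 3.6, Corollaries 3.7 and 5.7.] The space $C^\infty(\overline\Omega)$ is dense in $\mathcal H$ and in $\mathcal D_{\max}$. The traces $u|_\Gamma\in H^1(\Gamma)$ and $\nabla u|_\Gamma\in L^2(\Gamma)^n$ are bounded on $\mathcal H$. They agree with ordinary Sobolev traces and with nontangential limits whenever those exist. In particular $\nabla u=\nabla_{\tan}u+\nu\partial_\nu u$ on $\Gamma$. Also $\mathcal D\subset\mathcal H$, with $\|u\|_{\mathcal H}\lesssim\|\Delta u\|$ on $\mathcal D$, and
$$\int_\Gamma f\,\partial_\nu u\,d\sigma=\int_\Omega Pf\,\Delta u\qquad(f\in L^2(\Gamma),\ u\in\mathcal D).\tag{3}$$

**(F2)** [Da, JK1]; see also [JK2]. A harmonic function on a bounded Lipschitz domain is in $H^{1/2}$ if and only if its nontangential maximal function is in $L^2$. It then equals $Pf$, where $f$ is its nontangential limit. It is in $H^1$ if and only if $f\in H^{1/2}$. The corresponding norms are equivalent.

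**(F3)** [CMM, Ve.] Let $\mathcal Sg=E*(g\sigma)$ with $g\in L^2(\Gamma)$. On each side of $\Gamma$, the nontangential maximal function of $\nabla\mathcal Sg$ has $L^2$ norm $\lesssim\|g\|_{L^2}$. The exterior limit of $\partial_j\mathcal Sg$ is $T_jg$, and the interior limit is $T_jg-\nu_jg$. The function $\mathcal Sg$ has no jump.

**(F4)** [CS, Chapter 11], [Da], [Ke, §1.3]. Let $U>0$ be harmonic in $\Omega$ near the origin of a chart, and vanish continuously on $\Gamma$ there. Fix $L'>L$. In a smaller neighbourhood, and for small $r$,
$$|\nabla'U|\le L'\partial_nU,\qquad \partial_nU\approx U/d,\tag{4}$$
$$r^{2-n}\int_{\Gamma(\xi,r)}|\partial_\nu U|\,d\sigma\approx\sup_{\Omega\cap B(\xi,2r)}U\approx U(\xi+re_n).\tag{5}$$
The first inequality in (4) follows from Caffarelli's monotonicity lemma. Apply it in finitely many directions $(e',1)$ with $L|e'|<1$, chosen so that the convex hull of the $e'$ contains the ball of radius $1/L'$.

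By (F1) we may use the norm $\|g\|_{\mathscr G_N}=\min\{\|\Delta u\|:u\in\mathcal D,\ \partial_\nu u=g\}$. Then (3) and the maximum principle give
$$\|Pf\|=\sup_{\|g\|_{\mathscr G_N}\le1}\int_\Gamma fg\,d\sigma,\qquad \|\partial_\nu u\|_{L^1(\Gamma)}\le\|\Delta u\|_{L^1(\Omega)}\quad(u\in\mathcal D).\tag{6}$$

**Lemma 1.** *If $u\in\mathcal D$, then*
$$\nabla u=P(\nu\partial_\nu u)+R,\qquad R\in H^1_0(\Omega)^n,\qquad\|R\|_{H^1}\lesssim\|\Delta u\|.$$
*Hence $u\in H^2$ if and only if $\nu\partial_\nu u\in H^{1/2}$, and in that case $\partial_\nu u\in H^{1/2}$.*

*Proof.* Solve $\Delta R=\nabla\Delta u\in H^{-1}$ in $H_0^1$. Then $\nabla u-R$ is harmonic, lies in $H^{1/2}$, and has trace $\nu\partial_\nu u$. Now apply (F2).

For the last claim put $g=\partial_\nu u$. Within a chart,
$$|g(\xi)-g(\eta)|\lesssim|(\nu g)(\xi)-(\nu g)(\eta)|.$$
If the two values of $g$ have the same sign, this is the triangle inequality. Otherwise it follows from $-\nu_n\ge(1+L^2)^{-1/2}$. ∎

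In particular, suppose $u\in\mathcal D$ is smooth in $\Omega$. Then in a chart $\nabla u\to\nu\partial_\nu u$ along almost every vertical line, with a majorant in $L^2(dx)$.

## 3. Proof of Theorem A

The argument is of Calderón projector type: we test the Cauchy data from outside $\Omega$. Let $\Omega^e=B\setminus\overline\Omega$, where $B$ is a large ball. Off $\Gamma$, define
$$W=\mathcal Sg+\operatorname{div}\mathcal S(f\nu).$$
Tangential integration by parts gives $\partial_j\mathcal S(f\nu_i)-\partial_i\mathcal S(f\nu_j)=\mathcal S(\partial_{\tau_{ij}}f)$. Since $\mathcal S(f\nu_j)$ is harmonic,
$$\partial_jW=\partial_j\mathcal Sg+\sum_i\partial_i\mathcal S(\partial_{\tau_{ij}}f).$$
By (F2) and (F3), $W\in H^{3/2}$ on both sides of $\Gamma$, with norm $\lesssim\|f\|_{H^1}+\|g\|_{L^2}$. The exterior limit of $\nabla W$ is $\mathcal T(f,g)$. The jumps, exterior minus interior, are
$$[W]=f,\qquad[\nabla W]=\nu g+\nabla_{\tan}f.\tag{7}$$

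Suppose $(f,g)$ are the Cauchy data of $u\in\mathcal H$. Green's formula gives
$$W=E*(1_\Omega\Delta u)\quad\text{in }\Omega^e.\tag{8}$$
Thus $\|W\|_{H^2(\Omega^e)}\lesssim\|\Delta u\|$, and so $\|\mathcal T(f,g)\|_{H^{1/2}}\lesssim\|\Delta u\|$.

Conversely, let $\mathcal T(f,g)\in H^{1/2}$. Applying (F2) to $\nabla W$ in each component of $\Omega^e$ gives $W\in H^2(\Omega^e)$. Extend this restriction boundedly to $\widehat W\in H^2(\mathbb R^n)$, and put $u=\widehat W-W$ in $\Omega$. Then $u\in\mathcal H$ with the required bound. By (7), its Cauchy data are $(f,g)$.

Finally, the right side of (2) is a continuous seminorm on $L^2(\Gamma)$. Its dual norm at $g\in L^2$ is $\max(\|g\|_{L^2},\|\mathcal T(0,g)\|_{H^{1/2}})$, possibly infinite. The Hahn–Banach theorem and (6) now give (2). ∎

## 4. The modulus of the gradient controls the gradient

For Theorem B we must pass from regularity of $g$ to regularity of $\nu g$, although $\nu$ is merely bounded. We first prove an a priori estimate. It is a nonlinear variant of the Kadlec–Grisvard integration by parts [Gr].

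**Proposition 2.** *If $u\in H^2(\Omega)\cap H^1_0(\Omega)$ and $g=-\partial_\nu u\ge0$, then*
$$\|u\|_{H^2}\le C_\Omega\big(\|\Delta u\|+\|g\|_{H^{1/2}}\big).$$

*Proof.* A nonnegative partition of unity reduces us to $g$ supported in one chart. Write $\nabla u=F+R$ as in Lemma 1, so that
$$\|\operatorname{div}F\|+\|\operatorname{curl}F\|\lesssim\|\Delta u\|.\tag{9}$$
Here $\operatorname{curl}F=(\partial_iF_j-\partial_jF_i)_{i<j}$. By the maximum principle, $F=P(-\nu g)$ takes values in the cone $\mathcal K=\{|p'|\le Lp_n\}$. We may assume $g\not\equiv0$, so $h:=F_n>0$.

Let $Y(p)=(p',-|p'|^2/p_n)$ on $\mathcal K$. Extend it to $\mathbb R^n$ by multiplying this formula by a smooth cutoff that is homogeneous of degree zero. Then $Y(p)\cdot p=0$. Both $Y$ and
$$\Theta_{ij}(p)=\big(p_iY_j(p)-p_jY_i(p)\big)/|p|$$
are Lipschitz. With $p=\nabla u$ and summation over repeated indices, we claim that
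$$\int_\Omega\big(\partial_i[Y_j(p)]\,\partial_jp_i-\operatorname{div}[Y(p)]\operatorname{div}p\big)=\int_\Omega\partial_i[\Theta_{ij}(p)]\,\partial_j|p|.\tag{10}$$

To prove this, first multiply $Y$ and $\Theta$ by $\min(1,M/|p|)$. Then the field
$$J_i=Y_j\partial_jp_i-Y_i\operatorname{div}p-\Theta_{ij}\partial_j|p|$$
is in $L^2$. Its divergence is in $L^1$ and equals the difference of the two integrands in (10). Moreover,
$$J\cdot p=|p|\,Y\cdot\nabla|p|-0-|p|\,Y\cdot\nabla|p|=0.$$
Testing with $\min(|u|/\varepsilon,1)\in H_0^1\cap L^\infty$ therefore gives $\int\min(|u|/\varepsilon,1)\operatorname{div}J=0$. On $\{u=0\}$ we have $\nabla p=0$ almost everywhere, so $\operatorname{div}J=0$ there. Letting $\varepsilon\to0$ and then $M\to\infty$ proves (10) by dominated convergence.

Both sides of (10) are sums of integrals $\int(\partial_ia\,\partial_jb-\partial_ja\,\partial_ib)$, which depend only on the traces of $a,b\in H^1$. We may thus replace the last factor $|p|$ by $Pg$, and every other $p$ by $F$. The right side is then $O(\|\nabla F\|\,\|g\|_{H^{1/2}})$.

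Put $q=F/h$. Direct differentiation gives
$$\partial_i[Y_j(F)]\,\partial_iF_j=|\nabla F'|^2-\nabla(|F'|^2/h)\cdot\nabla h=h^2|\nabla q|^2.$$
Together with (9), this yields
$$\|h\nabla q\|^2\lesssim\|\nabla F\|\big(\|\Delta u\|+\|g\|_{H^{1/2}}\big).$$
Finally, $\nabla F=\nabla h\otimes q+h\nabla q$, and $|\nabla h|^2|q|^2=(\nabla h\cdot q)^2+|\nabla h\wedge q|^2$. Hence
$$|\nabla F|\lesssim h|\nabla q|+|\operatorname{div}F|+|\operatorname{curl}F|.$$
Since $\|\nabla F\|<\infty$, we can absorb it and obtain the claim. ∎

The next result supplies the $H^2$ membership that Proposition 2 assumes. It uses the partial hodograph transform of Kinderlehrer–Nirenberg [KN]. It may be viewed as a Sobolev counterpart of the regularity theory for Lipschitz free boundaries; compare [CS, DR].

**Proposition 3.** *Let $U\in C^\infty(D_r)\cap C(\overline{D_r})$ be positive in $D_r$, vanish where $d=0$, and satisfy $|\nabla U|\approx\partial_nU\approx U/d$. Assume one of the following.*

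* **(i)** *$U$ is harmonic in $D_r$, and is the restriction of an element of $\mathcal D$ with $\kappa:=-\partial_\nu U\in H^{1/2}(\Gamma)$.*
* **(ii)** *$\partial_nU\approx1$, $\Delta U\in L^2(D_r)$, and $|\nabla U|\to\kappa:=1$ along almost every vertical line.*

*Then $U\in H^2(D_{r'})$ for some $r'>0$.*

*Proof.* **Step 1: hodograph variables.** For $|x|\le r/2$ and small $t\ge0$, define $Z$ by $U(x,Z(x,t))=t$. Regard $p=(p',h)=\nabla U$, $s=1/h$ and $f=\Delta U$ as functions of $(x,t)$. Then
$$\nabla_xZ=-sp',\qquad Z_t=s,\qquad dx\,dz=s\,dx\,dt.$$
The new derivatives are $\partial_a-sp_a\partial_n$ for $a<n$, and $s\partial_n$. Therefore $A=(2p',|p|^2)$ satisfies
$$\operatorname{div}_{x,t}A=2f.$$

Let a tilde denote evaluation at $(x+y,t)$, where $|y|$ is small. Put $\psi=\tilde Z-Z$. Since $\nabla_xZ$ is bounded, $|\psi|\lesssim|y|$. Using $sh=\tilde s\tilde h=1$, we find
$$(A-\tilde A)\cdot\nabla\psi=2(p-\tilde p)\cdot(sp-\tilde s\tilde p)+(|p|^2-|\tilde p|^2)(\tilde s-s)=(s+\tilde s)|p-\tilde p|^2.$$
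We also have
$$h|\nabla_x\psi|\lesssim|p-\tilde p|,\qquad h^2|\psi_t|\le(h/\tilde h)|p-\tilde p|.\tag{11}$$

**Step 2: an energy identity.** Take a nonnegative cutoff $\zeta=\zeta_1(x)\zeta_2(t)$ with small support, equal to $1$ near $(0,0)$. Define
$$\mathcal E=\iint\zeta^2(s+\tilde s)|p-\tilde p|^2\,dx\,dt,\qquad\psi_0=\varphi(\cdot+y)-\varphi.$$
Test the equation for $A-\tilde A$ with $\zeta^2\psi$ on $\{t>\tau\}$, and let $\tau\to0$. The boundary term converges by dominated convergence; in case (i), use the remark after Lemma 1. It follows that $\mathcal E<\infty$ and
$$\mathcal E=\int\zeta_1^2(\tilde\kappa^2-\kappa^2)\psi_0\,dx-2\iint\zeta\psi\,(A-\tilde A)\cdot\nabla\zeta-2\iint(f-\tilde f)\zeta^2\psi.\tag{12}$$
We show that each term is $O(|y|^2+|y|\mathcal E^{1/2})$, with constants independent of $y$.

**Step 3: the solid terms.** The function $\zeta_t$ is supported where $p$ is smooth, so it contributes $O(|y|^2)$. The part containing $\nabla_x\zeta$ is at most
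$$C|y|\,\mathcal E^{1/2}\Big(\iint_{\operatorname{supp}\zeta} h\,dx\,dt\Big)^{1/2}.$$
The last integral is at most $\int_{D_r}|\nabla U|^2<\infty$.

The third term of (12) vanishes in case (i). In case (ii), move the translation onto $\zeta^2\psi$. The term is then at most $C|y|\,\|f\|\,\|\nabla_x(\zeta^2\psi)\|$, and (11) gives the desired bound.

**Step 4: the boundary term.** This term vanishes in case (ii). In case (i), cut off $\kappa$ away from the origin, so that $\kappa\in H^{1/2}(\mathbb R^{n-1})$. Plancherel's theorem gives $\|\zeta_1(\tilde\kappa-\kappa)\|_{H^{-1/2}}\lesssim|y|$. It suffices to prove
$$\|\zeta_1\kappa\psi_0\|_{H^{1/2}}\lesssim|y|+\mathcal E^{1/2}.\tag{13}$$
Indeed, the same bound for $\tilde\kappa$ follows by interchanging the two translates.

Use the coordinates $(x,d)$, where $d=Z-\varphi$. Put $\tilde d=\tilde Z-\tilde\varphi$, so that
$$\psi=\psi_0+\tilde d-d,\qquad h\approx t/d,\qquad\tilde h\approx t/\tilde d.$$
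For a large constant $K$, set
$$\widehat\psi=\min(\psi,\psi_0+Kd).$$
Then $|\widehat\psi|\lesssim|y|$, and $\widehat\psi=\psi_0$ at $d=0$. We claim that almost everywhere
$$h|\nabla_{x,d}\widehat\psi|\lesssim|p-\tilde p|.\tag{14}$$
There are two cases.

* Where $\tilde d\le(K+1)d$, we have $\widehat\psi=\psi$ and $h\lesssim\tilde h$. Since $|\nabla_{x,d}\psi|\lesssim|\nabla_x\psi|+h|\psi_t|$, (14) follows from (11).
* Elsewhere $\tilde h\le h/2$, provided $K$ is large. Thus $h\le2|p-\tilde p|$, while $|\nabla\widehat\psi|\lesssim1$.

Let $G(x,d)=(\eta_d*\kappa)(x)$, where $\eta_d$ is a standard mollifier at scale $d$. This extension of $\kappa$ lies in $H^1(\{0<d<1\})$. By (5) and Harnack's inequality, $0\le G\lesssim U/d\approx h$ on $\operatorname{supp}\zeta$. Hence (14) gives
$$\|\zeta G\widehat\psi\|_{H^1}\lesssim|y|\,\|\zeta G\|_{H^1}+\|\zeta h\nabla\widehat\psi\|\lesssim|y|+\mathcal E^{1/2}.$$
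Taking the trace at $d=0$ proves (13).

**Step 5: conclusion.** Now (12) gives $\mathcal E\lesssim|y|^2$. By Fatou's lemma, $(\partial_a-q_a\partial_n)\nabla U\in L^2(D_{r'})$ for $a<n$, where $q_a=p_a/h$ is bounded. Modulo $L^2$ we therefore have $U_{an}=q_aU_{nn}$ and $U_{ab}=q_aq_bU_{nn}$. Consequently $\Delta U=(1+\sum_a q_a^2)U_{nn}$ modulo $L^2$. So all second derivatives are in $L^2$. ∎

**Lemma 4.** *If $1\in\mathscr G_N$, then $\nu\in H^{1/2}(\Gamma)^n$.*

*Proof.* Choose $u\in\mathcal D$ with $\partial_\nu u=-1$ and $\|\Delta u\|$ minimal. Variations in $C_c^\infty(\Omega)$ show that $u$ is biharmonic. Write $\nabla u=F+R$ as in Lemma 1. Then $R$ is biharmonic, $|F|\le1$, and $F_n\ge2c>0$ in a small box $D_r$ of any given chart. We modify $u$ so that Proposition 3(ii) applies.

Put $\bar R(x,z)=d^{-1}\int_{\varphi(x)}^z|R(x,z')|\,dz'$. Then $|u|\le d(1+\bar R)$. Hardy's inequality gives $(|R|+\bar R)/d\in L^2(D_r)$.

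Consider the Whitney cubes $Q$ of $\Omega$ that meet a much smaller box $D_{r_1}$. Let $\ell_Q$ be the side length, and let $e_Q^2$ be the mean of $(|R|+\bar R)^2$ on $2Q$. Then $\sum e_Q^2\ell_Q^{n-2}<\infty$. Interior estimates for biharmonic functions give
$$\sup_Q|R|\lesssim e_Q,\qquad\sup_Q|u|\lesssim\ell_Q(1+e_Q).$$
Call $Q$ *bad* if $e_Q>\varepsilon$. If $\varepsilon$ is small, then on the remaining cubes $\partial_nu\ge c$, $|\nabla u|\le2$ and $|u|\lesssim d$.

In the adjacency graph of Whitney cubes, let $j(Q)$ be the distance from $Q$ to the set consisting of the bad cubes and their neighbours. With a Whitney partition of unity $\{\theta_Q\}$, put
$$\chi=\sum_Q(1-j(Q)/M)_+\theta_Q.$$
Then $\chi=1$ on bad cubes, and $d|\nabla\chi|+d^2|\nabla^2\chi|\lesssim1/M$. The support of $\chi$ is covered by the family $\mathcal Q$ of cubes within $M+2$ steps of a bad cube. Hence
$$\sum_{Q\in\mathcal Q}\ell_Q^{n-2}<\infty.\tag{15}$$

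Let $\varrho$ be the usual regularized distance, defined by $z=\Lambda\varrho+(\eta_\varrho*\varphi)(x)$ with $\Lambda$ large. It satisfies $\varrho\approx d$, $\partial_n\varrho\approx|\nabla\varrho|\approx1$ and $|\nabla^2\varrho|\lesssim1/d$. Set
$$U=(1-\chi)u+\chi\varrho.$$
For large $M$ we have $|\nabla U|\approx\partial_nU\approx U/d\approx1$ in $D_{r_1}$. Also $|\Delta U|\le|\Delta u|+Cd^{-1}1_{\operatorname{supp}\chi}$, which is in $L^2$ by (15).

By (15) and the Borel–Cantelli lemma, almost every vertical line meets only finitely many cubes of $\mathcal Q$. Thus $\nabla U\to-\nu$ along almost every vertical line. Proposition 3(ii) gives $\nabla U\in H^1(D_{r'})$. Its trace is $-\nu$, so $\nu\in H^{1/2}$ near the origin. Finitely many such neighbourhoods cover $\Gamma$. ∎

## 5. Proof of Theorem B

Either inclusion between $\mathscr G_N$ and $H^{1/2}(\Gamma)$, if it holds, is continuous by the closed graph theorem.

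**Part 1.** By (6), (U) is equivalent to $\mathscr G_N\subset H^{1/2}$. By Lemma 1, this inclusion follows from $\mathcal D\subset H^2$.

Conversely, assume the inclusion. Let $u\in\mathcal D$ solve $-\Delta u=b$, where $0\le b\in C_c^\infty(\Omega)$ and $b\not\equiv0$. Then $u$ is positive, and harmonic near $\Gamma$. By (4) and Proposition 3(i), $u\in H^2(\Omega)$. Proposition 2 gives
$$\|u\|_{H^2}\lesssim\|b\|+\|\partial_\nu u\|_{H^{1/2}}\lesssim\|b\|,$$
with a constant independent of $b$. By density this holds for all nonnegative $b\in L^2$. Splitting $b$ into positive and negative parts gives $\mathcal D\subset H^2$.

**Part 2.** If $H^{1/2}\subset\mathscr G_N$, Green's formula gives (LM). Conversely, (LM) implies
$$\Big|\int_\Gamma fg\,d\sigma\Big|\lesssim\|Pf\|\,\|g\|_{H^{1/2}}\qquad(f\in H^1(\Gamma),\ g\in H^{1/2}(\Gamma)).$$
For fixed $g$, the Riesz representation theorem gives $b\in L^2(\Omega)$ with $\int_\Gamma fg\,d\sigma=\int_\Omega b\,Pf$. By (3), the solution $u\in\mathcal D$ of $\Delta u=b$ has $\partial_\nu u=g$. This proves the first equivalence.

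If $\nu$ is a multiplier, then $H^{1/2}\subset\mathscr G_N$ by (1). Conversely, assume this inclusion. Lemma 4 gives $\nu\in H^{1/2}$. For Lipschitz $g\ge0$, choose $u\in\mathcal D$ with $-\partial_\nu u=g$ and $\|\Delta u\|\lesssim\|g\|_{H^{1/2}}$. Since $\nu g\in H^{1/2}$, Lemma 1 gives $u\in H^2$. Proposition 2 then yields
$$\|\nu g\|_{H^{1/2}}\lesssim\|u\|_{H^2}\lesssim\|g\|_{H^{1/2}}.$$
Splitting into positive and negative parts, and then using density, extends this to all $g\in H^{1/2}$.

**Part 3.** Apply Proposition 3(i) and Lemma 1 to $\phi$, cut off near its pole.

**Sharpness.** Take a $C^{1,1/2}$ domain whose boundary contains a full period of the graph of
$$\varphi(x)=\sum_{j\ge1}2^{-3j/2}\sin(2^jx_1).$$
The Fourier series shows that $\nabla\varphi\notin H^{1/2}$. Hence $\nu\notin H^{1/2}$, and (LM) fails. By Hopf's lemma for $C^{1,\alpha}$ domains, $k\ge c>0$. If (U) held, Part 1 would give $k\nu\in H^{1/2}$. Then $\nu=k\nu/|k\nu|\in H^{1/2}$, a contradiction. ∎

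## 6. Proof of Theorem C

Scales $r\ge r_0$, for fixed $r_0>0$, contribute at most $C\|g\|_{L^1}$ to $[g]_k$.

### 6.1. The inclusion on every Lipschitz domain

Let $g\in L^2(\Gamma)$. In a chart, take $\xi\in\Gamma$ and the exterior point $X=\xi-te_n$, with $t$ small. We claim that
$$|\nabla^2\mathcal Sg(X)|\lesssim\|g\|_{L^1}+\int_t^1O_g(\xi,r)\frac{dr}{r^2}.\tag{16}$$

Put $r_i=2^it$ for $2\le i\le J$, where $r_J$ is comparable to a small fixed $r_0$. Let $\eta_i$ be standard cutoffs equal to $1$ on $B(\xi,r_i/2)$ and supported in $B(\xi,r_i)$, and let $\eta_1=0$. Let $c_i$ attain the minimum in $O_g(\xi,r_i)$, and put $m_i=r_i^{n-1}O_g(\xi,r_i)$. Summation by parts gives
$$g=\sum_{i=2}^J(\eta_i-\eta_{i-1})(g-c_ik)+\sum_{i=2}^{J-1}(c_i-c_{i+1})\eta_ik+c_J\eta_Jk+(1-\eta_J)g.$$

The $i$th term of the first sum is supported at distance $\gtrsim r_i$ from $X$. It contributes $O(r_i^{-n}m_i)$ to $\nabla^2\mathcal Sg(X)$.

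For the second sum, apply (8) to $\eta_i\phi\in\mathcal D$. Its Laplacian is supported at distance $\gtrsim r_i$ from $X$. Caccioppoli's inequality and (5) give
$$|\nabla^2\mathcal S(\eta_ik)(X)|\lesssim r_i^{-n}\|\Delta(\eta_i\phi)\|_{L^1(\Omega)}\lesssim r_i^{-n}\int_{\Gamma(\xi,r_i)}k\,d\sigma.$$
Moreover, $|c_i-c_{i+1}|\int_{\Gamma(\xi,r_i)}k\,d\sigma\le m_i+m_{i+1}$. The last two terms similarly contribute $O(\|g\|_{L^1})$. Since $r^{n-1}O_g(\xi,r)$ is nondecreasing in $r$, summation proves (16).

Square (16), integrate in $\xi$ and $t$, and apply Hardy's inequality in $t$. This gives $\|\mathcal Sg\|_{H^2(\Omega^e)}\lesssim\|g\|_{L^2}+[g]_k$. By Theorem A,
$$\|g\|_{\mathscr G_N}\lesssim\|g\|_{L^2}+[g]_k.$$

### 6.2. A substitute for $H^2$ regularity

Assume now that $n=2$ or $L<1$. Work in a chart neighbourhood where $\phi$ is harmonic and satisfies (4). Put $\rho=|\nabla\phi|$ and $N=\nabla\phi/\rho$. Let $\zeta$ be a cutoff supported in a much smaller neighbourhood.

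**Lemma 5.** *Let $u\in\mathcal D$ with $\Delta u\in C_c^\infty(\Omega)$, and put $U=\zeta u$. Write*
$$\nabla U=w\nabla\phi+\Xi,\qquad\Xi\cdot N=0,$$
*with $w$ and $\Xi$ zero outside $\operatorname{supp}\zeta$. Then $\Xi\in H_0^1(\Omega)^n$ and $\|\rho\nabla w\|+\|\nabla\Xi\|\lesssim\|\Delta u\|$.*

*Proof.* For small $t$, the domain $\Omega_t=\{\phi>t\}$ is smooth by (4). The Dirichlet solutions in $\Omega_t$ with right side $\Delta u$ converge to $u$ in $H^1_0(\Omega)$, and smoothly on compact sets. By weak compactness, it suffices to prove a uniform estimate for these solutions. For them, $\Xi$ is smooth up to $\partial\Omega_t$ and vanishes there. Put
$$f=\Delta U,\qquad a=\rho\nabla w-fN,\qquad b_i=\Xi\cdot\partial_iN=-N\cdot\partial_i\Xi.$$
Note that $\|f\|\lesssim\|\Delta u\|$, uniformly in $t$.

We have $\operatorname{div}\Xi=-a\cdot N$ and $\operatorname{curl}\Xi=-a\wedge N$. The div–curl identity in $H_0^1$ therefore gives
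$$\|\nabla\Xi\|=\|a\|.\tag{17}$$
Next,
$$\Delta\Xi=\nabla f-(\Delta w)\nabla\phi-2\nabla^2\phi\,\nabla w.$$
Test this equation with $\Xi$, and use $\Xi\cdot\nabla\phi=0$ and $|b|\le|\nabla\Xi|$. We obtain
$$\|a\|^2-2\int a\cdot b=\int f\,(2b-a)\cdot N\le3\|f\|\,\|a\|.\tag{18}$$
We will bound $b$ by Barta's inequality $\int|\nabla\lambda|^2\ge\int(-\Delta\Phi/\Phi)\lambda^2$. It holds for compactly supported Lipschitz $\lambda$ and smooth $\Phi>0$.

*The case $L<1$.* By (4), we may assume that the angle $\theta$ between $N$ and $e_n$ is at most some $\theta_0<\pi/4$. Choose $m>2$ with $m\theta_0<\pi/2$. Consider the function $p\mapsto|p|\cos(m\theta(p))$, which is homogeneous of degree one. Its Hessian vanishes in the radial direction. After multiplication by $|p|$, its other eigenvalues are
$$(1-m^2)\cos m\theta\qquad\text{and}\qquad\cos m\theta-m\sin m\theta\cot\theta.$$
The second is at most the first, because $\tan m\theta\ge m\tan\theta$. Since $\nabla\phi$ is harmonic, $\Phi=\rho\cos m\theta$ satisfies
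$$-\Delta\Phi\ge(m^2-1)|\nabla N|^2\Phi.$$
Barta's inequality gives $\|\nabla|\Xi|\|^2\ge(m^2-1)\|b\|^2$. Also $|\nabla\Xi|^2\ge|\nabla|\Xi||^2+|b|^2$, because $\Xi\perp N$. By (17), $m\|b\|\le\|a\|$. Now (18) gives
$$(1-2/m)\|a\|\le3\|f\|.$$

*The case $n=2$.* Write $N=(\sin\theta,\cos\theta)$. The function $\theta$ is harmonic, and $|\theta|\le\theta_0<\pi/2$. Write $\Xi=\lambda\tau$, where $\tau=N^\perp$. Then $\partial_i\Xi=(\partial_i\lambda)\tau-b_iN$ and $|b|=|\lambda||\nabla\theta|$. The formulas for the divergence and curl become
$$(a-b)\cdot N=-\partial_\tau\lambda,\qquad(a-b)\cdot\tau=\partial_N\lambda.$$
Thus $|a-b|=|\nabla\lambda|$, and (17) and (18) read
$$\|a\|^2=\|\nabla\lambda\|^2+\|b\|^2,\qquad\|\nabla\lambda\|^2-\|b\|^2\le3\|f\|\,\|a\|.$$
Choose $m>1$ with $m\theta_0<\pi/2$. Barta's inequality with $\Phi=\cos m\theta$ gives $\|\nabla\lambda\|\ge m\|b\|$. Again $\|a\|\lesssim\|f\|$. ∎

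### 6.3. The reverse inclusion

Keep the notation of Lemma 5, and put $g=\partial_\nu U$. By Hardy's inequality, the function
$$\beta=|\Delta U|+\rho|\nabla w|+|\Xi|/d,$$
extended by zero, satisfies $\|\beta\|\lesssim\|\Delta u\|$.

For $\xi\in\Gamma$ near $\operatorname{supp}\zeta$ and small $r$, put $\ell=2(1+L)r$ and
$$\Pi=\{|x-\xi'|<2r,\ 0<d<\ell\},\qquad\Pi^+=\Pi\cap\{d>\ell/2\}.$$
Let $c$ be the mean of $w$ on $\Pi^+$. We claim that
$$\int_\Pi\rho|w-c|\lesssim r\int_\Pi\rho|\nabla w|.\tag{19}$$
On $\Pi^+$, $\rho\approx\phi/r$ is comparable to a constant, so the ordinary Poincaré inequality applies there. For the rest of $\Pi$, take a cutoff $\vartheta(d)\ge0$ equal to $1$ for $d\le\ell/2$ and to $0$ at $d=\ell$. Integrate by parts vertically on $\{d>\varepsilon\}$. The lower boundary term is nonpositive, so letting $\varepsilon\to0$ gives
$$\int_\Pi\vartheta\,\partial_n\phi\,|w-c|\le\int_\Pi\phi|\nabla w|+\frac Cr\int_{\Pi^+}\phi|w-c|.$$
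Since $\partial_n\phi\approx\rho$ and $\phi\lesssim r\rho$, this proves (19).

Put $v=U-c\phi$. Let $\eta$ be a standard cutoff equal to $1$ on $B(\xi,r)$ and supported in $B(\xi,2r)$. Apply the second inequality in (6) to $\eta v\in\mathcal D$, and use $\int_\Pi|v|\le\ell\int_\Pi|\partial_nv|$. Since $\nabla v=(w-c)\nabla\phi+\Xi$, (19) gives
$$\int_{\Gamma(\xi,r)}|g+ck|\,d\sigma\lesssim\int_\Pi\big(|\Delta U|+r^{-1}|\nabla v|\big)\lesssim\int_\Pi\beta.$$
Therefore
$$O_g(\xi,r)/r\lesssim(\mathcal M\beta)(\xi+re_n),$$
where $\mathcal M$ is the Hardy–Littlewood maximal operator on $\mathbb R^n$. The map $(\xi,r)\mapsto\xi+re_n$ is bi-Lipschitz. The maximal theorem thus gives $[g]_k\lesssim\|\Delta u\|$.

Summing over a partition of unity, we get $[\partial_\nu u]_k\lesssim\|\Delta u\|$ whenever $\Delta u\in C_c^\infty(\Omega)$. Density, (F1) and Fatou's lemma extend this to all $u\in\mathcal D$. This proves the reverse inclusion and the equivalence of norms.

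Finally, for $n=2$ we have $\mathcal T(f,0)=(-T_2\partial_{\tau_{12}}f,\ T_1\partial_{\tau_{12}}f)$. By Theorem A, $f\in\mathscr G_D$ if and only if $f\in H^1(\Gamma)$ and $\partial_{\tau_{12}}f\in\mathscr G_N$. This completes the proof of Theorem C. ∎
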